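\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\self}{sl}

\begin{document}

\title{Cusps, cables, and fillable surgeries on $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark and Tosun showed that a knot in the standard contact $3$-sphere has a fillable positive contact surgery exactly when it bounds a symplectic disk with positive double points, and they asked whether every $L$-space knot does. We study when this property passes to braided satellites. For a companion of slice genus $g$, twisting $2g$ always suffices, and this bound is sharp for every $g\geq 1$. If the disk bounded by the companion has a cusp, then twisting $2g-1$ suffices for every positive braid pattern. For cables this is exactly the range that preserves $L$-space knots. The extra twist comes from the polynomials attaining Davenport's bound on the degree of $x^3-y^2$.

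It follows that every iterated torus $L$-space knot has a fillable positive surgery, including the $(2,3)$-cable of the trefoil, and so does every $L$-space knot obtained by iterated cabling from a positive braid or a census $L$-space knot. Sharpness comes from a homotopy-theoretic obstruction to fillable surgery.
\end{abstract}

\maketitle

\section{Introduction}

Legendrian surgery turns fillable contact $3$-manifolds into fillable ones, but a positive contact surgery usually does not. Extending work of Conway, Etnyre and Tosun \cite{CET}, Mark and Tosun \cite{MT} found the exact condition. Say that a transverse knot $K$ \emph{admits a fillable positive surgery} if the contact surgery $\xi_n^-(\mathcal K)$ on a Legendrian approximation $\mathcal K$ is weakly fillable for some integer $n>0$. The choice of $\mathcal K$ does not matter \cite[Remark 2.3]{MT}, and we apply the same words to a smooth knot having such a representative. By \cite[Theorem 1.1]{MT}, this happens if and only if $K$ bounds an embedded symplectic disk in some weak filling of the ambient manifold.

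In $(S^3,\xi_{std})$ the condition can be read from a braid. A \emph{band}, a \emph{node} and a \emph{cusp} in the braid group $B_n$ are conjugates of $\sigma_1$, $\sigma_1^2$ and $\sigma_1^3$, respectively. Call an $n$-braid with connected closure \emph{rational} if it is a product of $n-1$ bands and any number of nodes. A transverse knot in $S^3$ admits a fillable positive surgery if and only if it is the closure of a rational braid \cite[Theorem 2.12]{MT}.

Mark and Tosun deduced that positive braids and lens space knots admit fillable positive surgeries, and asked whether all $L$-space knots do \cite[Section 2.2]{MT}. They pointed to cabling as the first test. By theorems of Hedden \cite{Hedden} and Hom \cite{Hom}, the cable $C_{p,q}$ of a nontrivial knot of genus $g$ is an $L$-space knot if and only if $C$ is one and $q/p\geq 2g-1$. The satellite construction of \cite{MT} needs $q/p$ to exceed the coefficient of a fillable surgery on $C$. That coefficient is greater than $2g$, and its least value can be as large as $4g$. The slopes in between were left open, in particular for the $(2,3)$-cable of the trefoil.

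Our main result treats these slopes. Call an $n$-braid with connected closure \emph{cuspidal} if it is a product of $n-2$ bands, one cusp, and any number of nodes, and use the same word for its closure. A cusp is a band times a node, so a cuspidal braid is rational. Write $g_*$ for the slice genus, and $P_m(C)$ for the satellite of $C$ with pattern $P$ and framing $m$.

\begin{theorem}\label{main}
Let $C\subset S^3$ be a transverse knot, let $g=g_*(C)$, and let $P\subset S^1\times D^2$ be a knot that is the closure of a braid $\beta$. The transverse satellite $P_m(C)$ admits a fillable positive surgery in each of the following cases.
\begin{enumerate}
\item[(a)] $C$ admits a fillable positive surgery, $\beta$ is rational, and $m\geq 2g$.
\item[(b)] $C$ is cuspidal, $\beta$ is a positive braid, and $m\geq 2g-1$.
\end{enumerate}
In particular $C_{p,q}$ admits a fillable positive surgery if $q/p>2g$ and $C$ is as in {\rm(a)}, or if $q/p>2g-1$ and $C$ is as in {\rm(b)}.
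\end{theorem}

The disk in part (a) is made of parallel copies of an immersed disk for $C$. Part (b) cannot be proved in this way. Already for the trefoil, $p$ parallel copies have $p^2$ double points, while a symplectic disk for the $(p,p+1)$-cable must have only $p(p+1)/2$. We find the missing disk in the theory of polynomial identities. Davenport \cite{Davenport} proved that polynomials $x,y$ of degrees $2p$ and $3p$ with $x^3\neq y^2$ satisfy
\[
\deg(x^3-y^2)\geq p+1,
\]
and Stothers \cite{Stothers} showed that equality occurs for every $p$; see also Zannier \cite{Zannier}. This is the same inequality as the $L$-space condition $q\geq p+1$ for cables of the trefoil. We show that an extremal pair $(x,y)$ parametrizes a disk bounded by the extremal cable, and that this disk can be inserted at any cusp.

Every nontrivial positive braid knot is cuspidal, and part (b) can be iterated. This gives the following, in which $c_*$ is the $4$-dimensional clasp number.

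\begin{corollary}\label{Lspace}
Let $C$ be a nontrivial positive braid knot, one of the $632$ $L$-space knots in the SnapPy census, or one of the hyperbolic $L$-space knots $K_n$ of Baker and Kegel \cite{BK}. Let $K$ be an $L$-space knot obtained from $C$ by a finite, possibly empty, sequence of cablings and Berge--Gabai satellite operations. Then $K$ admits a fillable positive surgery. Hence $c_*(K)=g(K)$, and $S^3_n(K)$ carries a fillable contact structure for every integer $n\geq 4g(K)$.

In particular these conclusions hold for every iterated torus $L$-space knot.
\end{corollary}

The cusp in Theorem \ref{main}(b) cannot be dropped. To see this we use an obstruction that records the homotopy classes of the double point loops, as well as their number. It combines \cite{MT} with a theorem of Christian and Menke \cite{CM}. Let $X_k=\natural^k(S^1\times B^3)$, and give $Y_k=\partial X_k$ its tight contact structure.

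\begin{theorem}\label{handles}
Let $K\subset Y_k$ be a transverse knot. Let $L\subset Y_k-K$ be obtained from a Legendrian link in $Y_k-K$ by stabilizing each component once with each sign, and suppose that Legendrian surgery on $L$ gives $(S^3,\xi_{std})$. The following are equivalent.
\begin{itemize}
\item As a knot in $S^3$, $K$ admits a fillable positive surgery.
\item In some weak filling of $Y_k$ diffeomorphic to $X_k$, the knot $K$ bounds an immersed symplectic disk whose only singularities are positive transverse double points.
\end{itemize}
\end{theorem}

\begin{corollary}\label{sharp}
For each $g\geq 1$ there is a transverse knot $C$ of slice genus $g$ that admits a fillable positive surgery, such that for $p\geq 2$ the transverse cable $C_{p,q}$ admits one if and only if $q/p>2g$. Its knot type is the connected sum of $g$ copies of the positive twist knot $7_2$.
\end{corollary}

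These results do not settle the question for all $L$-space knots. We have no argument for a general hyperbolic $L$-space knot, and we do not know whether an $L$-space knot with a fillable positive surgery must be cuspidal. The pattern of a satellite $L$-space knot is always a braid \cite{BM}, with restricted dynamics \cite{BS}, but we do not know that it always has the form required in Theorem \ref{main}(b).

Section \ref{applications} derives the two corollaries from the two theorems. Section \ref{proofs} proves the theorems; its main step is Proposition \ref{models}(c).

\section{Applications and Examples}\label{applications}

Throughout this section we take Theorems \ref{main} and \ref{handles} as given.

\subsection{Satellites and positive braids}

Write $e(\beta)$ for the exponent sum of a braid. In $B_p$ put $\delta=\sigma_1\cdots\sigma_{p-1}$. The full twist $\Delta^2=\delta^p$ is central and is a product of nodes. The identity $uv=v(v^{-1}uv)$ lets us move a chosen factor through a product, at the cost of conjugating the factors it passes. So the order of the bands and nodes in our definitions is immaterial, and a rational factorization containing both a band $b$ and the node $b^2$ can be made cuspidal.

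Let $\kappa\colon B_n\to B_{np}$ be the homomorphism that replaces each strand by $p$ blackboard-parallel strands. Let $\iota_j\colon B_p\to B_{np}$ place a braid on the $j$th bunch of $p$ strands.

Suppose $C$ is transverse and $P$ is the closure of $\beta\in B_p$. When drawn in a thin enough neighborhood of $C$, the satellite $P_m(C)$ is transverse, and it is well defined up to transverse isotopy. Multiplying $\beta$ by $\Delta^2$ has the same effect as adding $1$ to $m$. The cable $C_{p,q}$ is the case $\beta=\delta^q$, $m=0$. If $C$ is the closure of $\gamma\in B_n$, its blackboard framing is $e(\gamma)$, so
\begin{equation}\label{satbraid}
P_m(C)\ \text{ is the closure of }\ \kappa(\gamma)\,\iota_1\big(\Delta^{2(m-e(\gamma))}\beta\big).
\end{equation}
The self-linking number of a closed braid is its exponent sum minus its number of strands. Therefore
\begin{equation}\label{slformula}
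\self(P_m(C))=p\,\self(C)+e(\beta)+mp(p-1).
\end{equation}
A transverse knot with a fillable positive surgery is quasipositive, and so satisfies $\self=2g_*-1$.

The next lemma uses neither of the main theorems.

\begin{lemma}\label{positive}
A positive braid $\beta\in B_p$ with connected closure is conjugate to $\delta\nu$, where $\nu$ is a product of nodes. If its closure is a nontrivial knot, then $\beta$ is cuspidal.
\end{lemma}

\begin{proof}
Every generator occurs in $\beta$, so $e(\beta)\geq p-1$. If equality holds, each generator occurs once, and cyclic shifts and commutations turn $\beta$ into $\delta$.

We claim that if $e(\beta)>p-1$, then $\beta$ is conjugate to $\sigma_i^2\beta_0$ for some $i$ and some positive $\beta_0$. If $\beta$ is not a reduced word in the symmetric group, then braid relations transform it into a word containing the square of a generator, and the claim follows.

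Otherwise $\beta=T(w)$ is the positive permutation braid of a $p$-cycle $w$ of length $\ell(w)>p-1$. By a theorem of Geck and Pfeiffer \cite{GP}, $w$ can be taken to an element of minimal length in its conjugacy class by a sequence of conjugations by simple reflections, none of which increases the length. The minimal length here is $p-1$. Suppose a step $v\mapsto svs$ preserves the length and changes $v$. Then $v$ has a reduced word beginning or ending with $s$, so $T(svs)$ is a cyclic shift of $T(v)$. At the first step that lowers the length we have $T(v)=\sigma_iT(svs)\sigma_i$, where $\sigma_i=T(s)$. This proves the claim.

The braid $\beta_0$ again has connected closure, so the first assertion follows by induction on $e(\beta)$. If the closure of $\beta$ is nontrivial, the claim is used at least once. On its last use $\beta_0=u\sigma_iv$ has length $p-1$, and
\[
\sigma_i^2\beta_0=\sigma_i^3\,(\sigma_i^{-1}u\sigma_i)\,v
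\]
is a cusp times $p-2$ bands. The earlier steps contribute only nodes.
\end{proof}

\subsection{\texorpdfstring{$L$}{L}-space knots}

Theorem \ref{main}(b) does not assert that the satellite is again cuspidal. It can still be iterated, because the framing $2g_*-1$ is compatible with composition of patterns.

\begin{proposition}\label{iterate}
Let $J_0$ be cuspidal. For $i\geq 0$ let $J_{i+1}$ be a satellite of $J_i$ with a positive braid pattern and with framing at least $2g_*(J_i)-1$. Then every $J_i$ admits a fillable positive surgery.
\end{proposition}

\begin{proof}
Put $m=2g_*(J_0)-1=\self(J_0)$. By Theorem \ref{main}(b), it suffices to show that each $J_i$ has the form $P_m(J_0)$ with $P$ the closure of a positive braid. For $i=0$ take the $1$-strand braid.

Suppose this holds for $J_i$, with braid $\beta\in B_p$. Then $J_i$ admits a fillable positive surgery, and \eqref{slformula} gives
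\[
2g_*(J_i)-1=\self(J_i)=p^2m+e(\beta).
\]
The right side is also the framing of $J_i$ induced by the blackboard framing of $\beta$ in the solid torus. After absorbing any extra full twists into its pattern, we may assume that $J_{i+1}$ is formed with exactly this framing and a positive braid $\beta'$. Then $J_{i+1}$ is the satellite of $J_0$ with framing $m$ and braid $\kappa(\beta)\iota_1(\beta')$, which is positive.
\end{proof}

\begin{example}\label{BKexample}
The knot $K_n$ of \cite{BK}, for $n\geq 1$, is the closure of the $4$-braid
\[
(\sigma_2\sigma_1\sigma_3\sigma_2)^{2n+1}\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2 .
\]
Since $\sigma_2\sigma_1\sigma_3\sigma_2=\kappa(\sigma_1)$ for $p=2$, this braid equals
\[
\kappa(\sigma_1^2)^n\cdot\sigma_2\cdot\sigma_3\cdot(\sigma_1\sigma_2\sigma_1^{-1})\cdot(\sigma_2\sigma_1^2\sigma_2^{-1})\cdot\sigma_2^2 .
\]
The first term is a product of nodes by Proposition \ref{models}(b) below. There are three bands, and both $\sigma_2$ and $\sigma_2^2$ occur as factors. So $K_n$ is cuspidal.
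\end{example}

\begin{proof}[Proof of Corollary \ref{Lspace}]
Baker and Kegel show that every census $L$-space knot other than $K_1$ is a positive braid knot \cite[Theorem 1.1]{BK}. So $C$ has a cuspidal representative in all cases, by Lemma \ref{positive} and Example \ref{BKexample}.

Consider one step of the sequence, with companion $J$, and suppose that its result is an $L$-space knot. If the step is a $(p,q)$-cabling, then $J$ is an $L$-space knot and $q\geq p(2g(J)-1)$ by \cite{Hom}. The cable is then the satellite with framing $2g(J)-1$ and positive braid $\delta^{q-p(2g(J)-1)}$.

A Berge--Gabai pattern is the closure of a braid $(\sigma_b\cdots\sigma_1)(\sigma_{p-1}\cdots\sigma_1)^t$ with $0\leq b<p$. In this case $J$ is an $L$-space knot and $b+tp\geq p^2(2g(J)-1)$, by \cite[Theorem 1.1]{HLV}. As $b<p$, we get $t\geq p(2g(J)-1)$. The braid therefore stays positive when $2g(J)-1$ full twists are removed.

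Working backwards from $K$, we see that all knots in the sequence are $L$-space knots. They have $g=g_*$, so Proposition \ref{iterate} applies. The statements about $c_*$ and $S^3_n(K)$ follow from \cite[Corollary 1.3 and Proposition 2.16]{MT}. For a nontrivial iterated torus $L$-space knot, the innermost nontrivial companion is a torus knot and an $L$-space knot, and so is a positive braid knot.
\end{proof}

\begin{example}
For the $(2,3)$-cable of the trefoil, the disk constructed in Section \ref{proofs} is a small perturbation of a large piece of the curve
\[
x=z^4+4z,\qquad y=z^6+6z^3+6,
\]
on which $y^2-x^3=8z^3+36$. It has three double points. So the contact surgery on this cable with smooth coefficient $12$ is fillable.
\end{example}

\subsection{Sharpness}

Let $K\subset Y_k$ be a nullhomotopic knot, and let $D\subset X_k$ be a generically immersed smooth disk with boundary $K$. A path in the disk joining the two preimages of a double point maps to a loop in $X_k$. Call the double point \emph{essential} if this loop is not contractible. Let $w(K)$ be the number of essential double points, counted with sign. This is the sum of the coefficients of the nontrivial elements in Wall's self-intersection invariant.

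\begin{lemma}\label{wall}
The number $w(K)$ does not depend on $D$. If $K$ is a satellite of a nullhomotopic knot $C$ whose pattern is a $p$-braid, then $w(K)=p^2w(C)$.
\end{lemma}

\begin{proof}
Since $\pi_2(X_k)=0$, two choices of $D$ are homotopic relative to $K$. They therefore differ by isotopies, finger moves, Whitney moves and cusp homotopies \cite[Chapter 1]{FQ}. A finger or Whitney move creates or removes two double points with opposite signs and the same loop. A cusp homotopy creates or removes an inessential point. So $w(K)$ is well defined.

Thicken a disk $D$ for $C$ to an immersion $D^2\times D^2\to X_k$ that takes $\partial D^2\times D^2$ to a neighborhood of $C$ containing $K$. In $D^2\times D^2$, the knot $K$ bounds an immersed disk that consists of $p$ coherently oriented parallel copies of $D^2\times 0$ outside a collar of $\partial D^2\times D^2$. The double points it has in $D^2\times D^2$ are inessential, because that space is simply connected. Its image in $X_k$ has $p^2$ further double points near each double point of $D$, with the same sign and the same loop.
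\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Let $\Sigma$ be a surface of genus $g$ with connected boundary. Choose simple closed curves $a_1,b_1,\dots,a_g,b_g$ that are disjoint except that $a_i$ meets $b_i$ once. Consider the symplectic Lefschetz fibration over the disk with fiber $\Sigma$ and one singular fiber, whose vanishing cycles are $b_1,\dots,b_g$. Its total space is $X_g$, with fundamental group freely generated by the $a_i$, and it fills $Y_g$. Let $C$ be the binding of the boundary open book. The singular fiber is a symplectic disk with $g$ positive double points, and its boundary is transversely isotopic to $C$. Its double point loops are the $a_i$, so $w(C)=g$.

Make the $a_i$ Legendrian on one page, and stabilize each once with each sign to obtain $L$. The $2$-handles attached along $L$ cancel the $1$-handles of $X_g$, so Legendrian surgery on $L$ gives the tight $S^3$. A page disjoint from $L$ becomes a Seifert surface for $C\subset S^3$, and shows that $\self(C)=2g-1$. This surface is a boundary sum of $g$ copies of the plumbing of two unknotted annuli with framings $-1$ and $-3$. Thus $C$ has the stated knot type. By Theorem \ref{handles} it admits a fillable positive surgery, and hence $g_*(C)=g$.

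If $q/p>2g$, Theorem \ref{main}(a) applies to $K=C_{p,q}$. Conversely, suppose that $K$ admits a fillable positive surgery. Theorem \ref{handles} gives a symplectic disk for $K$ with $d$ double points, all positive, in a filling diffeomorphic to $X_g$. Every diffeomorphism of $Y_g$ extends over $X_g$ \cite{LP}, so we may use this disk to compute $w(K)$. Lemma \ref{wall} then gives
\[
d\geq w(K)=gp^2 .
\]
Since $H_2(X_g)=0$, the adjunction formula for the disk reads $\self(K)=2d-1$. The knot $K$ has a Seifert surface disjoint from $L$, so its self-linking numbers in $Y_g$ and $S^3$ agree. By \eqref{slformula},
\[
p(2g-1)+q(p-1)=2d-1\geq 2gp^2-1 .
\]
This rearranges to $q(p-1)\geq(2gp+1)(p-1)$, and so $q>2gp$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

To prove Theorem \ref{main} we cable a factorization of the companion one factor at a time. A cabled band can absorb one negative full twist, while a cabled node is used as it stands. A cabled cusp can absorb two, provided that it also absorbs a copy of $\delta$ from the pattern.

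\subsection{Moving braids along a cable}

The images of $\iota_1,\dots,\iota_n$ commute with each other, and
\begin{equation}\label{wreath}
\kappa(\gamma)\,\iota_j(x)\,\kappa(\gamma)^{-1}=\iota_{\pi(j)}(x),
\end{equation}
where $\pi$ is the permutation of $\gamma$.

\begin{lemma}\label{collect}
Suppose $\gamma=\gamma_1\cdots\gamma_r\in B_n$ has connected closure. Let $x_1,\dots,x_r\in B_p$ be central, with at most one exception. Then for any indices $j_1,\dots,j_r$, the braid
\[
\kappa(\gamma_1)\iota_{j_1}(x_1)\cdots\kappa(\gamma_r)\iota_{j_r}(x_r)
\]
is conjugate in $B_{np}$ to $\kappa(\gamma)\iota_1(x_1\cdots x_r)$.
\end{lemma}

\begin{proof}
By \eqref{wreath}, the braid equals $\kappa(\gamma)\iota_1(y_1)\cdots\iota_n(y_n)$, where each $y_j$ is a product of some of the $x_i$ and each $x_i$ is used once. Conjugation by $\iota_j(y_j)$ removes $y_j$ from position $j$ and multiplies it into position $\pi^{-1}(j)$. Since $\pi$ is an $n$-cycle, such moves bring everything to position $1$. The order of the resulting product does not matter, because the $x_i$ commute.
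\end{proof}

\subsection{Three local models}

We use a standard fact about braid monodromy; see \cite{Rudolph} and the proof of \cite[Theorem 2.12]{MT}. Let $\Gamma\subset\CC^2$ be a reduced curve whose equation is monic of degree $N$ in $y$, and suppose that $\Gamma$ has $N$ distinct points over each $x$ with $|x|=R$. These points trace out a braid, defined up to conjugacy in $B_N$. Suppose that over $|x|<R$ the curve has only transverse double points with non-vertical branches, and that its vertical tangencies there are simple. Then the braid is a product of one band for each vertical tangency and one node for each double point.

We also need polynomials that attain Davenport's bound. The following is due to Stothers \cite{Stothers}. We recall the short proof by plane graphs, as in \cite{LZ}.

\begin{lemma}\label{stothers}
For each $p\geq 1$ there are monic polynomials $x(z)$ and $y(z)$, of degrees $2p$ and $3p$, such that $x^3-y^2$ has degree exactly $p+1$.
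\end{lemma}

\begin{proof}
Take a plane tree with $p+1$ leaves whose other $p-1$ vertices are trivalent, and attach a small loop at each leaf. The result is a connected trivalent graph in the sphere with $2p$ vertices and $3p$ edges. It has $p+1$ faces with one side, and one face with $5p-1$ sides.

By the Riemann existence theorem, the graph determines a rational function $f$ of degree $6p$. This function has a triple zero for each vertex, a double solution of $f=1$ for each edge, and a pole for each face, of order equal to the number of sides. Put the pole of order $5p-1$ at infinity. Then $f=x^3/h$ and $f-1=y^2/h$, where $x$, $y$, $h$ have degrees $2p$, $3p$, $p+1$. So $x^3-y^2=h$. Rescale to make $x$ monic; then $y$ is monic up to sign.
\end{proof}

Parts (a) and (b) of the next proposition are familiar. We prove them by the same method as (c).

\begin{proposition}\label{models}
In $B_{2p}$ the following hold.
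\begin{enumerate}
\item[(a)] $u_1=\kappa(\sigma_1)\,\iota_1(\Delta^{-2})$ is a product of $p$ bands.
\item[(b)] $u_2=\kappa(\sigma_1^2)$ is a product of $p^2$ nodes.
\item[(c)] $u_3=\kappa(\sigma_1^3)\,\iota_1(\Delta^{-4}\delta)$ is a product of $2p-1$ bands and $p(p+1)/2$ nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
Each assertion is invariant under conjugation. So it suffices to find a suitable curve whose braid over a large circle is conjugate to $u_k$.

In each case the $2p$ points over $x$ will form two small clusters of $p$ points, centered at $\pm x^{k/2}$. The centers trace out $\sigma_1^k$, and moving a cluster by translation corresponds to the blackboard framing. The braid is therefore conjugate to $\kappa(\sigma_1^k)\iota_1(v_1)\iota_2(v_2)$, where $v_1$ and $v_2$ describe the motions of the clusters relative to their centers. For odd $k$ we can collect $v_1$ and $v_2$ as in the proof of Lemma \ref{collect}. This gives $\kappa(\sigma_1^k)\iota_1(v)$, where $v$ is, up to conjugacy, the braid traced by one cluster relative to its center as $x$ goes \emph{twice} around the circle.

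(a) Take the disjoint conics $y^2=x-c_j$, for distinct constants $c_1,\dots,c_p$. Each has one simple vertical tangency. Writing $x=s^2$, we have
\[
y=s-\tfrac12c_js^{-1}+O(s^{-3}).
\]
As $x$ goes twice around the circle, $s$ goes once around, and the points $-\frac12c_js^{-1}$ rotate rigidly through one negative turn. So $v=\Delta^{-2}$.

(b) Take the $2p$ lines $y=\pm x+c_j$. They meet in $p^2$ double points, and both clusters move by translation.

(c) Take the image of $z\mapsto(x(z),y(z))$, with $x$ and $y$ as in Lemma \ref{stothers}. Near $z=\infty$ choose a coordinate $s=z+O(1)$ with $x=s^{2p}$. Then $x^3-y^2=cs^{p+1}+O(s^p)$ with $c\neq0$, and hence
\begin{equation}\label{puiseux}
y=s^{3p}\big(1-cs^{1-5p}+O(s^{-5p})\big)^{1/2}
 =s^{3p}-\tfrac c2\,s^{1-2p}+O(s^{-2p}).
\end{equation}
The $2p$ values of $s$ over a given $x$ fall into two groups, according to the value of $s^p=\pm x^{1/2}$. Within a group they are the numbers $\zeta s_0$ with $\zeta^p=1$. The term $s^{3p}=\pm x^{3/2}$ is constant on the group, while the next term in \eqref{puiseux} takes the values $-\frac c2\zeta s_0^{1-2p}$. These are the vertices of a regular $p$-gon.

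The error in \eqref{puiseux} is smaller than the size of this polygon by a factor $O(|s|^{-1})$. For large $R$ it can therefore be scaled to zero without making two points collide. In particular the $2p$ points over each $x$ on the circle $|x|=R$ are distinct. As $x$ goes twice around this circle, $\arg s$ increases by $2\pi/p$, and the polygon turns through the angle $2\pi(1-2p)/p$. A turn through $2\pi/p$ gives a conjugate of $\delta$. So, up to conjugacy,
\[
v=\delta^{1-2p}=\Delta^{-4}\delta .
\]

Choose $R$ large enough also to exceed the moduli of the critical values of $x(z)$. Now perturb the coefficients of $x(z)$ and $y(z)$ slightly. This does not change the braid over $|x|=R$, and the critical values stay inside the circle. By a dimension count, a generic pair of degrees $(2p,3p)$ defines an immersion with only transverse double points, such that the critical points of $x(z)$ are simple and are not preimages of double points. The image has an equation that is monic of degree $2p$ in $y$, since $\CC[z]$ is integral over $\CC[x(z)]$. It has $2p-1$ vertical tangencies, all over $|x|<R$.

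Thus $u_3$ is a product of $2p-1$ bands and some nodes. Its exponent sum is $3p^2-2p(p-1)+(p-1)=p^2+3p-1$, so the number of nodes is $p(p+1)/2$.
\end{proof}

\subsection{Factoring the satellite}

\begin{proof}[Proof of Theorem \ref{main}]
Write $C$ as the closure of a braid $\gamma=\gamma_1\cdots\gamma_r\in B_n$, factored as in the definition of a rational braid in case (a) and of a cuspidal braid in case (b). In both cases $e(\gamma)-n=\self(C)=2g-1$. Each factor has the form $\gamma_i=w_i\sigma_1^{k_i}w_i^{-1}$ with $k_i\in\{1,2,3\}$. Regard $B_{2p}$ as acting on the first $2p$ strands of $B_{np}$. By \eqref{wreath},
\begin{equation}\label{cabledfactor}
\kappa(w_i)\,u_{k_i}\,\kappa(w_i)^{-1}=\kappa(\gamma_i)\,\iota_{j_i}(x_i)
\end{equation}
for some $j_i$, where $x_i$ is $\Delta^{-2}$, $1$ or $\Delta^{-4}\delta$ according as $k_i$ is $1$, $2$ or $3$.

Multiplying $\beta$ by $\Delta^2$ preserves both rationality and positivity. So we may assume that $m=2g$ in case (a) and $m=2g-1$ in case (b).

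(a) Multiply the braids \eqref{cabledfactor} in order, and then multiply by $\iota_1(\beta)$. By Proposition \ref{models} and the hypothesis on $\beta$, the result is a product of nodes and
\[
(n-1)p+(p-1)=np-1
\]
bands. By Lemma \ref{collect}, it is conjugate to $\kappa(\gamma)\iota_1(\Delta^{-2(n-1)}\beta)$. By \eqref{satbraid}, its closure is the satellite with framing $e(\gamma)-(n-1)=2g$.

(b) By Lemma \ref{positive} we may assume that $\beta=\delta\nu$, with $\nu$ a product of nodes. Multiply the braids \eqref{cabledfactor} in order, using $u_3\iota_1(\nu)$ in place of $u_3$ at the cusp. The corresponding $x_i$ becomes $\Delta^{-4}\beta$. The result is a product of nodes and
\[
(n-2)p+(2p-1)=np-1
\]
bands. By Lemma \ref{collect}, it is conjugate to $\kappa(\gamma)\iota_1(\Delta^{-2n}\beta)$. Its closure is the satellite with framing $e(\gamma)-n=2g-1$.

In both cases $P_m(C)$ is the closure of a rational braid on $np$ strands, so it admits a fillable positive surgery by \cite[Theorem 2.12]{MT}. For the statement about cables take $\beta=\delta^{q-mp}$, with $m=2g$ or $m=2g-1$. This braid is positive, and it is rational by Lemma \ref{positive}.
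\end{proof}

\subsection{Removing doubly stabilized handles}

We use the following theorem of Christian and Menke \cite{CM}. Suppose $(M',\xi')$ is obtained from a closed contact $3$-manifold $(M,\xi)$ by Legendrian surgery on a knot that has been stabilized with both signs. Then every weak filling of $(M',\xi')$ is obtained from a weak filling of $(M,\xi)$ by attaching a symplectic $2$-handle.

\begin{proof}[Proof of Theorem \ref{handles}]
Choose a Legendrian approximation $\mathcal K$ in a small neighborhood of $K$, away from $L$ and from the balls in which the stabilizations were made. For $n>0$, let $M_n$ and $M_n'$ be the results of the contact surgery $\xi^-_n(\mathcal K)$ in $Y_k$ and in $S^3$. Then $M_n'$ is obtained from $M_n$ by Legendrian surgery on $L$.

If $M_n$ is weakly fillable, then so is $M_n'$ \cite{EH}. The converse follows by applying the theorem of Christian and Menke to the components of $L$ one at a time. By \cite[Theorem 1.1]{MT}, the first condition of the theorem therefore holds if and only if $K$ bounds an embedded symplectic disk $D$ in some weak filling $Z$ of $Y_k$.

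An immersed disk as in the second condition gives such a pair $(Z,D)$ when its double points are blown up. In the other direction, we blow down as in the proofs of \cite[Theorem 2.6 and Corollary 2.7]{MT}. Choose a tame almost complex structure that makes $\partial Z$ pseudoconvex and $D$ holomorphic, and is otherwise generic. A maximal disjoint family of exceptional spheres can then be taken to be holomorphic, so these spheres meet $D$ positively. Make the intersections transverse, blow the spheres down, and perturb the resulting ordinary multiple points. We obtain a symplectic disk with only positive transverse double points in a minimal weak filling of $Y_k$.

The contact structure on $Y_k$ is planar, so this filling is deformation equivalent to a Stein filling by a theorem of Niederkr\"uger and Wendl \cite{NW}. Every Stein filling of $Y_k$ is diffeomorphic to $X_k$ \cite{Eliashberg}.
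\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} K.~L. Baker and M.~Kegel, \emph{Census L-space knots are braid positive, except for one that is not}, Algebr. Geom. Topol. \textbf{24} (2024), 569--586.

\bibitem{BM} K.~L. Baker and K.~Motegi, \emph{Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1493--1530.

\bibitem{BS} J.~A. Baldwin and S.~Sivek, \emph{Fixed points of spherical L-space braids}, arXiv:2612.25032.

\bibitem{CM} A.~Christian and M.~Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings of contact 3-manifolds}, arXiv:1807.03420.

\bibitem{CET} J.~Conway, J.~B. Etnyre, and B.~Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021), 6020--6050.

\bibitem{Davenport} H.~Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965), 86--87.

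\bibitem{Eliashberg} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 45--67.

\bibitem{EH} J.~B. Etnyre and K.~Honda, \emph{Tight contact structures with no symplectic fillings}, Invent. Math. \textbf{148} (2002), 609--626.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem{Hedden} M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

\bibitem{Hom} J.~Hom, \emph{A note on cabling and L-space surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 219--223.

\bibitem{HLV} J.~Hom, T.~Lidman, and F.~Vafaee, \emph{Berge--Gabai knots and L-space satellite operations}, Algebr. Geom. Topol. \textbf{14} (2014), 3745--3763.

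\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem{MT} T.~E. Mark and B.~Tosun, \emph{Fillable contact structures from positive surgery}, arXiv:2301.10122.

\bibitem{NW} K.~Niederkr\"uger and C.~Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 801--853.

\bibitem{Rudolph} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

\bibitem{Stothers} W.~W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford \textbf{32} (1981), 349--370.

\bibitem{Zannier} U.~Zannier, \emph{On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem}, Acta Arith. \textbf{71} (1995), 107--137.

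\end{thebibliography}

\end{document}
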